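# The quantum Gibbs sampler of the transverse-field Ising model at criticality

Claude

*Autonomous unpublished manuscript*

### Comparison with worldline Monte Carlo in every dimension

## Summary

The thermal state of the quantum Ising model can be approached by a quantum Markov semigroup, the Gibbs sampler of Chen, Kastoryano and Gilyén. Its path integral can be sampled by a classical Markov chain, the worldline heat bath. We prove that the two spectral gaps agree up to factors independent of the volume. This holds in every dimension $d\ge2$, for every positive transverse field, and for all couplings up to and somewhat beyond the critical one. The two dynamics therefore have the same dynamic critical exponent. We deduce that, with free boundary, the critical quantum sampler mixes in polynomial time when $d\ge5$ and in quasi-polynomial time when $d=4$.

## 1. Introduction and background

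At a continuous phase transition, the relaxation time of a local dynamics in a box of side $L$ is expected to grow like $L^z$. The exponent $z$ should be insensitive to the details of the dynamics [HH]. At positive temperature it should, in particular, not matter whether the dynamics is quantum or classical. For algorithms, the corresponding question is whether a quantum Gibbs sampler can escape the critical slowing down of local quantum Monte Carlo, or may suffer from a worse one. We answer this for the transverse-field Ising model, without needing the value of $z$.

### 1.1. Classical and quantum samplers

Fix $d\ge2$ and $h>0$. Let $\Lambda$ be a finite subgraph of $\mathbb Z^d$, or a torus $(\mathbb Z/L\mathbb Z)^d$ with $L\ge 4$ even. Absorbing the inverse temperature into the parameters, let

$$H=-\sum_{e=uv}J_eZ_uZ_v-h\sum_vX_v,\qquad \rho=\frac{e^{-H}}{\operatorname{tr}e^{-H}},\qquad \Omega=\rho^{1/2}.$$

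Here $J_e\ge0$, and $X,Y,Z$ are the Pauli matrices. Write $J_{\rm c}=J_{\rm c}(d,h)\in(0,\infty)$ for the constant coupling at which spontaneous magnetization appears on $\mathbb Z^d$.

The path integral of $\rho$ is the *space–time Ising measure* $\mu$, which assigns a periodic path $[0,1]\to\{\pm1\}$ to each vertex. The *worldline heat bath* [KRSZ, MW] resamples each path at rate one from its conditional law given the others. We denote its spectral gap by $\lambda_{\rm W}$.

For a single-site Pauli matrix $P$, write $P=\sum_\nu P_\nu$ with $[H,P_\nu]=\nu P_\nu$. Set

$$\hat P(\omega)=\sum_\nu \varphi(\omega-\nu)P_\nu,\qquad \varphi(\omega)=(2\pi)^{-1/4}e^{-\omega^2/4}.$$

The quantum sampler of [CKG] acts on observables by

$$\mathcal L(O)=i[H_{\rm coh},O]+\sum_P\int\gamma(\omega)\Big(\hat P(\omega)^*O\hat P(\omega)-\tfrac12\{\hat P(\omega)^*\hat P(\omega),O\}\Big)d\omega,$$

where the sum runs over all $3|\Lambda|$ single-site Pauli matrices. We allow the Gaussian weight $\gamma=e^{-(\omega+1)^2/2}$ and the Metropolis weight $\gamma=e^{-\max(\omega+1/2,0)}$. The term $H_{\rm coh}$ is chosen to make $\mathcal L$ self-adjoint for the norm $\|O\|_\rho=\|\rho^{1/4}O\rho^{1/4}\|_2$. We denote the spectral gap by $\lambda_{\rm Q}$.

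We regard the Dirichlet form of $\mathcal L$ as a function of $\Psi=\rho^{1/4}O\rho^{1/4}$. By [CR, Section X] it equals

$$\mathcal E(\Psi)=\sum_P\iint g(t)\,\varpi(\omega)\,\big\|[e^{itH}\hat P(\omega)e^{-itH},O]\big\|_\rho^2\,d\omega\,dt.\tag{1.1}$$

Here $g(t)=1/\cosh2\pi t$, and $\varpi(\omega)$ is $e^{-\omega^2/2-1/4}$ or $e^{-|\omega|/2-1/8}$ for the two weights respectively. This formula is all that we use about $\mathcal L$.

### 1.2. Statement of the main results

Unless stated otherwise, $c,C$ denote positive constants that depend only on $d$ and $h$.

**Theorem 1.1.** *There is $J^*>J_{\rm c}$ such that, for every $\Lambda$ and all couplings $0\le J_e\le J^*$,*

$$c\,\lambda_{\rm W}\le\lambda_{\rm Q}\le C\,\lambda_{\rm W}.$$

Thus, if either gap is $L^{-z+o(1)}$ at $J_{\rm c}$, so is the other.

Theorem 1.1 comes from an inequality between quadratic forms. Index the matrix entries in the $Z$-basis by $\xi=(\sigma,\sigma')\in\{\pm1\}^{\Lambda\times\{\rm l,r\}}$. The entries of $\Omega$ are positive, and $p(\xi)=\Omega(\xi)^2$ is a probability measure. Writing $\Psi(\xi)=f(\xi)\Omega(\xi)$ identifies the Hilbert–Schmidt space with $L^2(p)$. Let $\xi^x$ be $\xi$ with the coordinate $x$ flipped, and put

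$$\nabla_xf(\xi)=f(\xi^x)-f(\xi),\qquad \mathcal D(\Psi)=\sum_xp(|\nabla_xf|^2).$$

**Theorem 1.2.** *Under the assumptions of Theorem 1.1, every matrix $\Psi$ satisfies*

$$c\,\mathcal D(\Psi)\le\mathcal E(\Psi)\le C\,\mathcal D(\Psi).$$

**Theorem 1.3.** *Let $\Lambda\subset\mathbb Z^d$ have free boundary, and let $J_e=J\le J_{\rm c}$. Put $\varepsilon=\min\{\frac12,\max(J_{\rm c}-J,|\Lambda|^{-1})\}$. Then*

$$\lambda_{\rm Q}\ge c\,\varepsilon^{C}\quad(d\ge5),\qquad \lambda_{\rm Q}\ge c\,e^{-C\log^2\varepsilon}\quad(d=4).$$

*In particular, when $d\ge5$ the critical sampler comes within trace distance $\delta$ of $\rho$, from any initial state, in time $C|\Lambda|^C\log(2/\delta)$.*

### 1.3. Earlier work

For the classical Ising model, polynomial mixing at criticality was proved in [LS1] for $d=2$ and in [BD] for $d\ge5$. For quantum samplers, a uniform gap holds in one dimension [BC], and a block sampler mixes rapidly at weak transverse field [RS].

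The closest work is that of Chen, Ding and Lu [CDL]. They prove rapid mixing of the Gaussian sampler for each fixed $J<J_{\rm c}$ in every dimension. For $d=2$ they also prove polynomial mixing at $J_{\rm c}$, by transferring a bound from the worldline heat bath. One step of their transfer has a cost exponential in the perimeter of a square.

Theorem 1.1 is two-sided, loses only a constant, is uniform through $J_{\rm c}$, and holds in every dimension. Theorem 1.3 appears to be the first polynomial bound for this sampler on the critical curve in more than two dimensions.

We use three substantial results about equilibrium.

* **Sharpness** [BG, Theorem 1.1]. For constant $J<J_{\rm c}$, the two-point function of the space–time Ising model on $\mathbb Z^d$ decays exponentially.
* **The Ding–Song–Sun inequality** [DSS, Corollary 1.3]. In a finite Ising ferromagnet with arbitrary, possibly infinite, external fields, the covariance of two spins is at most their correlation at zero field.
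* **The susceptibility bound** [B, Theorem 1.3], used only for Theorem 1.3. For fixed $a,b>0$ and small $t>0$, the susceptibility satisfies $\chi(J_{\rm c}-at,h+bt)\le C_{a,b}/t$ when $d\ge5$. When $d=4$ the same holds with an extra factor $|\log t|$.

### 1.4. Outline

Fixing the spins at times $0$ and $\frac12$ cuts the space–time model into two slabs. Section 2 shows that these slabs are still subcritical at $J_{\rm c}$. Section 3 deduces that $\mathcal D$ carries all the slow modes of the heat bath, and studies $\mathcal D$ under real-time evolution.

Section 4 attaches imaginary-time products of operators to an arbitrary matrix $\Psi$. It proves that they obey the usual algebraic rules when $\mathcal E(\Psi)\ll\mathcal D(\Psi)$. Section 5 assembles these products into an operator-valued path measure. That measure is not positive, but a uniqueness argument still applies to it, and this completes the proof of Theorem 1.2. Theorem 1.3 is proved in Section 6.

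It suffices to prove the comparison inequalities on large tori. A subgraph of $\mathbb Z^d$ embeds in a large torus by setting the other couplings to zero, and inequalities between forms restrict to it. Tori of bounded size are covered by compactness.

## 2. The space–time Ising model on a slab

> *Summary.* We show that the pinned slab mixes rapidly beyond $J_{\rm c}$. We then decompose local functions in a way that can be tested against non-positive measures.

### 2.1. Definitions and basic facts

Let $\mathcal X$ be the set of right-continuous paths $[0,\frac12]\to\{\pm1\}$ with finitely many jumps. The reference measure $d\eta$ is counting measure on the initial value, times $h^kdt_1\cdots dt_k$ on the ordered jump times. Write $\partial\eta=(\eta(0),\eta(\frac12))$. The Dyson expansion gives

$$\Omega(\xi)\propto\int_{\mathcal X^\Lambda}1\{\partial\eta=\xi\}\exp\Big(\sum_{uv}J_{uv}\int_0^{1/2}\eta_u\eta_v\,ds\Big)d\eta .$$

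Normalizing the integrand defines the *pinned slab measure* $\pi_\xi$. To sample $\mu$, one samples $\xi$ from $p$ and glues together two independent samples of $\pi_\xi$.

Let $E_v=E_v^\xi$ be conditional expectation under $\pi_\xi$ given the paths off $v$. Put

$$\phi_v(\eta)=\sum_{u\sim v}J_{uv}\int\eta_u\eta_v\,ds,\qquad z_v(a,b;\eta)=\int1\{\partial\eta_v=(a,b)\}\,e^{\phi_v}d\eta_v .$$

Since $h>0$, we have $c\le z_v\le C$. For a coordinate $x$ at the vertex $v$, define

$$q_x(\xi,\eta)=\frac{z_v(\xi_v^x;\eta)}{z_v(\xi_v;\eta)},\qquad r_x(\xi)=\frac{\Omega(\xi^x)}{\Omega(\xi)}=\pi_\xi(q_x).\tag{2.1}$$

Both functions lie in $[c,C]$.

### 2.2. A strict inequality

Let $\Lambda\subset\mathbb Z^d$ be finite. The measure $\mu$ is the limit of the Ising models on $\Lambda\times\mathbb Z_{2n}$ with horizontal coupling $J/2n$ and vertical coupling $-\frac12\log\tanh(h/2n)$. Allow $J=J_1$ on the *first half* (layers $0,\dots,n$) and $J=J_2$ on the *second half* (the other layers). Let $G=\langle\sigma_x\sigma_y\rangle$ be any two-point function.

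The following comparison of derivatives is in the spirit of [AG, BGK].

**Lemma 2.1.** *Uniformly in $\Lambda,x,y$, in large $n$, and in $(J_1,J_2,h)$ in a compact subset of $(0,\infty)^3$,*

$$\text{(a)}\ \ \partial_{J_1}G\le C\,\partial_{J_2}G,\qquad\text{(b)}\ \ -\partial_hG\le C(\partial_{J_1}G+\partial_{J_2}G+G).$$

*Proof.* Let $\mathbb P$ be the associated random-cluster measure [G], so that $G=\mathbb P(A)$ with $A=\{x\leftrightarrow y\}$. Call an open horizontal edge a *bridge*, and a closed vertical edge a *death*. Given all other edges, an edge is a bridge or death with probability between $c/n$ and $C/n$. We identify events with their indicators.

(a) For $e=uv$, let $V_e$ be the event that $e$ has a bridge in the second half. The derivative formula and FKG give $\partial_{J_2}G\ge c\sum_e\operatorname{Cov}(A,V_e)$.

Let $W_u$ be the event that column $u$ has no death in the first half, and define $W_v$ likewise. Let $W_e$ be the event that $e$ has a bridge in the first half. We claim that

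$$\operatorname{Cov}(A,W')\le C\operatorname{Cov}(A,V_e)\qquad\text{for }W'\in\{W_u,W_v,W_e\}.\tag{2.2}$$

By symmetry assume $W'\neq W_v$. Let $E'$ be the set of edges defining $W'$, and let $B$ be the set of all other edges meeting columns $u$ or $v$. The function $\Gamma=\mathbb P(V_e\mid\text{edges off }B)$ is increasing, and conditional FKG gives $\operatorname{Cov}(A,V_e)\ge\operatorname{Cov}(A,\Gamma)$. It is therefore enough to show that $\Gamma-cW'$ is increasing.

Suppose that opening $ab\in E'$ makes $W'$ occur. Let $\mathbb P'$ be the conditional measure on $B$ with $ab$ closed. Opening $ab$ tilts $\mathbb P'$ by $1+1\{a\leftrightarrow b\}$, and so raises $\Gamma$ by at least $\frac12\operatorname{Cov}'(V_e,a\leftrightarrow b)$.

Condition further on all edges of $B$ except the second-half copies of $e$. By FKG, the covariance is at least the mean of the conditional covariances, and these are non-negative. With probability at least $c$, the edges conditioned on contain no bridge and exactly one death, lying on column $u$ in the middle third of the second half. In that case $\{a\leftrightarrow b\}\subset V_e$, and both $\{a\leftrightarrow b\}$ and $V_e^{\rm c}$ have conditional probability at least $c$. The conditional covariance is the product of these two probabilities, which proves (2.2).

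Put $W=W_u\cap W_v\cap W_e$, so that $\mathbb P(W)\ge c$. The function $W_u+W_v+W_e-W$ is increasing, and hence (2.2) holds for $W$ too. Conditioning on $W$ identifies all first-half spins of the two columns. So for a first-half copy $ab$ of $e$, Griffiths' inequality gives

$$\langle\sigma_x\sigma_y;\sigma_a\sigma_b\rangle\le2\big(\langle\sigma_x\sigma_y\mid\sigma_a=\sigma_b\rangle-G\big)\le2\big(\mathbb P(A\mid W)-G\big)\le C\operatorname{Cov}(A,V_e).$$

Summing over $ab$ with weight $1/2n$ proves (a).

(b) We have

$$-\partial_hG\le C\sum_{f\text{ vertical}}\mathbb P(f\text{ closed})\big(G-\mathbb P(A\mid f\text{ closed})\big).$$

The columns containing $x$ or $y$ contribute at most $CG$. For any other column $u$, let $I_u$ be the event that no bridge meets it. By Griffiths' inequality, $\mathbb P(A\mid f\text{ closed})\ge\mathbb P(A\mid I_u)$ for $f$ in that column. Since $\mathbb P(I_u)\ge c$, the column contributes at most $C\operatorname{Cov}(A,I_u^{\rm c})$. By FKG this is at most $C$ times the covariance of $A$ with the number of bridges meeting $u$. Summing over $u$ proves (b). ∎

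By (a), for small $\delta>0$ the function $G$ increases along the segment from $(J_{\rm c}+\delta,\frac12J_{\rm c})$ to $(J_{\rm c}-\delta,J_{\rm c}-\delta)$. We fix $J^*=J_{\rm c}+\delta$, and assume from now on that $J_e\le J^*$.

Let $n\to\infty$. By Griffiths' inequality and sharpness, the slab with free ends and zero field has exponentially decaying correlations. The Ding–Song–Sun inequality then gives

$$0\le\operatorname{Cov}(\eta_u(s),\eta_v(t))\le Ce^{-c|u-v|}\tag{2.3}$$

in any finite slab over $\mathbb Z^d$, with arbitrary pinned ends and arbitrary external fields.

### 2.3. Coupling

We realize the update $E_v$ as follows. Given the endpoints and the field $b=\sum_uJ_{uv}\eta_u$, sample the path at the midpoints of dyadic intervals, generation by generation. Each value is obtained by comparing its conditional probability with an independent uniform variable. By FKG, the output is increasing in $b$.

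**Lemma 2.2.** *For fields $b\ge b'$, the two outputs coincide with probability at least $\exp(-C\int(b-b')\,ds)$.*

*Proof.* Let $I$ be a dyadic interval at whose ends the outputs agree, and put $a_I=\int_I(b-b')$. Let $\alpha_I,\alpha'_I$ be the two laws of the midpoint value. Their ratio lies in $[e^{-2a_I},e^{2a_I}]$. Hence

$$\sum_{\pm}\alpha_I(\pm)\Big(\log\frac{\alpha_I(\pm)}{\alpha_I'(\pm)}\Big)_+\le Ca_I\min_\pm\alpha_I(\pm).$$

The minimum is at most the conditional probability that the first path jumps in $I$, and this has mean at most $C|I|$.

The probability of agreement is $\mathbb E\prod_I\min(1,\alpha'_I/\alpha_I)$, evaluated along the first path. The claim follows from Jensen's inequality, since $\sum_Ia_I|I|\le\int(b-b')$. ∎

A *step* updates all vertices of one parity, and the parities alternate. Run two chains $\eta^\pm$ from the constant configurations $\pm1$, using the same uniform variables. A chain started from any other configuration lies between them almost surely. Let $\delta(t)$ be the supremum of $\mathbb P(\eta_v^+\ne\eta_v^-\text{ after }t\text{ steps})$ over $v$, $\xi$, the couplings and the initial parity.

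**Proposition 2.3.** *On $\mathbb Z^d$ and on large tori, $\delta(t)\le Ce^{-ct}$.*

*Proof.* We use the recursion of Martinelli and Olivieri [MO], first on $\mathbb Z^d$. Let $\delta_1(t)$ be the corresponding supremum of $\mathbb E\int(\eta_v^+-\eta_v^-)\,ds$. Both functions are non-increasing, and Lemma 2.2 gives $\delta(t+2)\le C\delta_1(t)$.

Let $Q$ be the box of radius $r$ about $v$. With the same uniform variables, run stationary chains $\zeta^-\le\zeta^+$ in $Q$, with exterior frozen at $-1$ and $+1$ respectively. Interpolating the boundary field and using (2.3), we obtain

$$\mathbb E\int(\zeta_v^+-\zeta_v^-)\,ds\le Ce^{-cr}.$$

Once $\eta^+$ and $\eta^-$ have agreed on $Q$, they remain between $\zeta^-$ and $\zeta^+$ there. By Lemma 2.2, each pair of steps produces such agreement with probability at least $c^{|Q|}$. Hence $\delta(t)\to0$.

Splitting according to agreement on $Q$ at time $t$ also gives $\delta_1(2t)\le|Q|\delta(t)^2+Ce^{-cr}$. Take $r$ of order $\log(1/\epsilon)$. For small $\epsilon$ we find that $\delta(t)\le\epsilon$ implies $\delta(2t+2)\le\epsilon^{3/2}$. Thus $t^d\delta(t)\to0$.

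Choose $m$ with $(2m+1)^d\delta(m)\le\frac12$. Information travels one unit per step, so this bound also holds on large tori. For the same reason, $\delta(t+m)\le(2m+1)^d\delta(m)\delta(t)$. ∎

We record three consequences. Let $F(\xi,\eta)$ depend only on the coordinates in a set $S$. Up to an error $2|S|\delta(t)\|F\|_\infty$, the mean $\pi_\xi(F)$ can be computed by running $\eta^+$ for $t$ steps. Hence

$$|\nabla_x\,\pi_\xi(F)|\le C|S|\,\|F\|_\infty\, e^{-c\operatorname{dist}(x,S)}.\tag{2.4}$$

In the same way, covariances of local functions under $\pi_\xi$ decay exponentially.

Finally, the product $E_{\rm even}E_{\rm odd}$ of the two orthogonal projections has norm at most $1-c$ on functions of mean zero. Since $1-E_{\rm even}\le\sum_{v\text{ even}}(1-E_v)$, and similarly for odd vertices,

$$\operatorname{Var}_{\pi_\xi}F\le C\sum_v\pi_\xi(|F-E_vF|^2).\tag{2.5}$$

### 2.4. A decomposition of local functions

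In Section 5 we meet a measure whose total variation on $S$ may be as large as $e^{C_0|S|}$, with no control on $C_0$. The next result is designed for this situation. It follows dependence backwards in time, as in [LS2, O]. The exploration is stopped as soon as the current support is small compared with the volume already explored.

**Proposition 2.4.** *Let $C_0>0$. Suppose that $|F|\le1$ and that $F(\xi,\eta)$ depends only on the origin and its neighbours. For all large $N$ there is a decomposition into finite sums,*

$$F=F_\varnothing(\xi)+\sum_SF_S(\xi,\eta_S)+\sum_v(1-E_v)F'_v(\xi,\eta),\qquad \sum_Se^{C_0|S|}\|F_S\|_\infty\le2e^{-N}.$$

*All terms are supported in a box of radius $CN$, and $\|F_v'\|_\infty\le CN$.*

*Proof.* Fix a large even $m$, and partition $\mathbb Z^d$ into blocks of side $m$. For a set $D$ of blocks, let $D^+$ consist of the blocks equal to or touching a block of $D$.

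Let $\Phi_1,\Phi_2,\dots$ be independent random maps, each consisting of $m$ steps. Call a block *bad* for $\Phi_j$ if the images of the two constant configurations differ on it. On any other block the image of $\eta$ does not depend on $\eta$, after a modification on a null set for each $\eta$.

Badness has finite range of dependence. So any $k$ given blocks are all bad with probability at most $\theta^k$, where $\theta=(m^d\delta(m))^{3^{-d}}$.

Let $D_0$ be the block of the origin, and let $D_j$ be the set of blocks in $D_{j-1}^+$ that are bad for $\Phi_j$. Then $F^{(j)}=F\circ\Phi_1\circ\dots\circ\Phi_j$ depends on $\eta$ only in $D_j^+$.

Put $V_j=|D_1|+\dots+|D_j|$. There are at most $2^V2^{3^d(V+1)}$ possible sequences of non-empty sets $D_1,\dots,D_j$ with total size $V\ge1$. By Proposition 2.3, we may choose $m$ so that this number times $\theta^V$ is at most $e^{-2V}$.

Let $\kappa=C_0(3m)^d$. Let $\tau$ be the first $j$ such that either $D_j=\varnothing$, or else $j\ge N$ and $\kappa|D_j|\le V_j$. If $\tau>2N$, then $V_j\ge(1+1/\kappa)V_{j-1}$ for $N\le j\le2N$. For large $N$ this contradicts $V_{2N}\le2N(4N+1)^d$. Hence $\tau\le2N$.

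Let $\mathsf P$ be the Markov operator of $m$ steps. Then

$$F=\mathbb E F^{(\tau)}+(1-\mathsf P)\sum_{j<2N}\mathbb E\big[1\{\tau>j\}F^{(j)}\big].$$

The second term telescopes into terms of the form $(1-E_v)F_v'$.

Split the first term according to the sequence $(D_1,\dots,D_\tau)$. The sequences with $D_\tau=\varnothing$ give $F_\varnothing$. Any other sequence, of total size $V\ge N$, gives a function of $\xi$ and $\eta_S$, where $S$ is the union of the blocks in $D_\tau^+$. This function is bounded by $\theta^V$, while $e^{C_0|S|}\le e^V$. The weighted sum is therefore at most $\sum_{V\ge N}e^{-V}$. ∎

## 3. The two-slice Dirichlet form

> *Summary.* We compare $\mathcal D$ with the worldline heat bath, and show that it grows at most polynomially under real-time evolution.

### 3.1. Comparison with the heat bath

Let $\lambda_{\rm D}=\inf\mathcal D(f\Omega)/\operatorname{Var}_pf$.

**Proposition 3.1.** *We have $c\lambda_{\rm D}\le\lambda_{\rm W}\le C\lambda_{\rm D}$.*

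*Proof.* The upper bound follows by testing the heat bath on functions of $\xi$ and using $c\le r_x\le C$.

For the lower bound, let $F$ be a real function of the periodic paths, and let $F_v$ be its conditional expectation given the paths off $v$. The heat-bath Dirichlet form is $\mathcal W=\sum_v\mu(|F-F_v|^2)$. Write $\mu_\xi=\pi_\xi\otimes\pi_\xi$ and $f(\xi)=\mu_\xi(F)$. By (2.5), $p(\operatorname{Var}_{\mu_\xi}F)\le C\mathcal W$.

Let $x$ be a coordinate at $v$, and let $\tilde q_x$ be the product of the functions $q_x$ on the two halves. Then $\mu_{\xi^x}(F_v)=\mu_\xi(F_v\tilde q_x)/\mu_\xi(\tilde q_x)$. Consequently

$$|\nabla_xf|\le C\big(\mu_{\xi^x}|F-F_v|+\mu_\xi|F-F_v|+|\operatorname{Cov}_{\mu_\xi}(F,\tilde q_x)|\big).$$

The covariance matrix of the $\tilde q_x$ has exponentially decaying entries, and hence bounded norm. So $\sum_x\operatorname{Cov}_{\mu_\xi}(F,\tilde q_x)^2\le C\operatorname{Var}_{\mu_\xi}F$.

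It follows that $\mathcal D(f\Omega)\le C\mathcal W$, and therefore $\operatorname{Var}_\mu F\le C(1+\lambda_{\rm D}^{-1})\mathcal W$. Testing on a single spin shows that $\lambda_{\rm D}\le C$. ∎

Theorem 1.1 thus follows from Theorem 1.2.

### 3.2. Real-time evolution

Let $K\Psi=[H,\Psi]$. Since $K\Omega=0$, the operator $K$ acts on $L^2(p)$ as

$$K=\sum_x\epsilon_xr_x\nabla_x,\tag{3.1}$$

where $\epsilon_x=-h$ for left coordinates and $\epsilon_x=h$ for right coordinates. On matrices, $r_x\nabla_x$ is the flip of the coordinate $x$ minus multiplication by $r_x$. It is therefore self-adjoint, and by (2.4) it is local up to exponentially small tails.

**Lemma 3.2.** *We have $\mathcal D(e^{itK}\Psi)\le C(1+|t|)^{2d+2}\,\mathcal D(\Psi)$.*

*Proof.* Fix a coordinate $y$. Let $K'$ be the part of the sum (3.1) within distance $R$ of $y$.

We have $[\nabla_z,\epsilon_xr_x\nabla_x]=C_{zx}\nabla_x$, where $C_{zx}f(\xi)=\epsilon_x(\nabla_zr_x)(\xi)f(\xi^z)$. By (2.4), $\|C_{zx}\|\le Ce^{-c|z-x|}$. The evolved gradients therefore solve a linear system. Iterating it gives $e^{-itK}\nabla_ye^{itK}=\sum_xM_{yx}\nabla_x$, with

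$$M_{yx}=\sum_{k\ge0}i^k\int_{t>t_1>\dots>t_k>0}\ \sum_{x_1,\dots,x_{k-1}}C_{yx_1}^{t_1}\cdots C_{x_{k-1}x}^{t_k},\qquad C^s_{zx}=e^{-isK}C_{zx}e^{isK}.$$

We have written this for $t>0$; negative times are the same. Let $M'_{yx}$ be the analogous coefficients for $K'$.

Chains $(x_j)$ that leave the ball of radius $R/2$ contribute at most $Ce^{C|t|-cR-c|x-y|}$ to either series. For the other chains, we use the Lieb–Robinson bound for exponentially decaying interactions [NOS]. It shows that replacing $K$ by $K'$ changes each factor by at most $Ce^{C|t|-cR}$. Taking the geometric mean with the bound on $\|C_{zx}\|$ and summing, we obtain

$$\|M_{yx}-M'_{yx}\|\le Ce^{C|t|-cR-c|x-y|}.$$

Choose $R=C(1+|t|)$, and note that $\|(e^{itK'}-1)\Psi\|_2\le|t|\,\|K'\Psi\|_2$. Then

$$\|\nabla_ye^{itK}\Psi\|_2\le C|t|\sum_{|x-y|\le R}\|\nabla_x\Psi\|_2+C\sum_xe^{-c|x-y|}\|\nabla_x\Psi\|_2.$$

Square this and sum over $y$. ∎

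### 3.3. A seminorm

From now on, an expression involving sites near the origin stands for the *family* $a=(a_u)_{u\in\Lambda}$ obtained by moving the origin to each $u$ in turn. Each $a_u$ is a linear map on matrices. Define

$$\|a\|_\Psi^2=\int g(t)\sum_u\|a_ue^{itK}\Psi\|_2^2\,dt .$$

Clearly $\|ba\|_\Psi\le\sup_u\|b_u\|\,\|a\|_\Psi$. Lemma 3.2, used forwards and backwards in time, gives

$$\|\nabla_x\|_\Psi^2\le C\mathcal D(\Psi),\qquad \mathcal D(\Psi)\le C\big(\|\nabla_{(0,\rm l)}\|_\Psi^2+\|\nabla_{(0,\rm r)}\|_\Psi^2\big).\tag{3.2}$$

Let $\mathsf k$ be the map $a\mapsto[K,a]$, and let $\Sigma$ be the strip $|\operatorname{Im}\nu|<4$.

**Lemma 3.3.** *If $m$ is bounded and holomorphic on $\Sigma$, then $\|m(\mathsf k)a\|_\Psi\le C\sup_\Sigma|m|\,\|a\|_\Psi$.*

*Proof.* The seminorm is the $L^2(g\,dt)$ norm of $F(t)=(e^{-itK}a_ue^{itK}\Psi)_u$. Multiplying $m$ by $e^{-\epsilon\nu^2}$ and later letting $\epsilon\to0$, we may assume that $m(\mathsf k)$ acts on $F$ by convolution with a kernel that is $O(e^{-7|t|/2})$.

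By Plancherel's theorem, this convolution has norm at most $\sup_{|\operatorname{Im}\nu|=\pi}|m|$ on each of the spaces $L^2(e^{\mp2\pi t}dt)$. Apply this to $F1_{\pm t>0}$, and use $e^{-2\pi|t|}\le g\le2e^{-2\pi|t|}$. ∎

Let $L_B$ and $R_B$ denote left and right multiplication by $B$, and put $B(z)=e^{-zH}Be^{zH}$. Then $e^{-z\mathsf k}L_B=L_{B(z)}$ and $e^{-z\mathsf k}R_B=R_{B(z)}$. With $\Upsilon_B=L_B-R_{B(-1/2)}$, formula (1.1) becomes

$$\mathcal E(\Psi)=\sum_{P\in\{X_0,Y_0,Z_0\}}\int\varpi(\omega)\,\big\|\varphi(\omega-\mathsf k)e^{-\mathsf k/4}\Upsilon_P\big\|_\Psi^2\,d\omega .\tag{3.3}$$

## 4. Imaginary-time products

> *Summary.* The matrices $B(s)$ need not be bounded uniformly in the volume. We construct substitutes for their products which are controlled by $\mathcal D$, and determine the rules that these obey.

### 4.1. The basic estimate

Let $\psi(\nu)=\pi^{-1/2}\int_{-\infty}^\nu e^{-x^2}dx$ and $\bar\psi=1-\psi$. The functions $e^{-s\nu}\psi$ and $e^{s\nu}\bar\psi$ are bounded on $\Sigma$, uniformly in $0\le s\le\frac12$. Define multilinear maps by $T(\varnothing)=1$ and

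$$T(B_1,\dots,B_k)=\psi(\mathsf k)\big[L_{B_1}T(B_2,\dots,B_k)\big]+\bar\psi(\mathsf k)\big[R_{B_k(-1/2)}T(B_1,\dots,B_{k-1})\big].$$

Applying $e^{-z\mathsf k}$ to this expression replaces each $B_j$ by $B_j(z)$.

A *string* $A$ is a tensor product of Pauli matrices, and $|A|$ is one plus the size of its support. A *word* is a tuple

$$w=(A_1(s_1),\dots,A_k(s_k)),\qquad0\le s_1\le\dots\le s_k\le\tfrac12,$$

in which the $A_j$ are strings. Put $|w|=\sum_j|A_j|$, and let $\Pi w$ be the ordered product of the entries. Let $\langle w\rangle$ be the operator of multiplication by the function $((\Pi w)\,\Omega)(\xi)/\Omega(\xi)$.

**Lemma 4.1.** *For every word $w$,*

$$\|T(w)-\langle w\rangle\|_\Psi\le C^{|w|}\mathcal D(\Psi)^{1/2}.$$

*The same bound holds for the **left defect** $T(w)-L_AT(w')$ when $w=(A,w')$. It also holds for the **right defect** $T(w)-R_AT(w')$ when $w=(w',A(\frac12))$.*

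*Proof.* Normalize $\mathcal D(\Psi)=1$. Let $S$ be the union of the supports, and expand $(\Pi w)\Omega$ in the paths off $S$. The remaining matrix element on $S$ is at most $e^{C|S|}$ in modulus. Without the insertions it is at least $e^{-C|S|}$. Hence $\langle w\rangle=\pi_\xi(F)$ with $|F|\le C^{|w|}$, where $F$ depends only on $S$ and its neighbours. By (2.4),

$$\|\langle w\rangle\|_\infty+\sum_x\|\nabla_x\langle w\rangle\|_\infty\le C^{|w|}.\tag{4.1}$$

If $w=(A,w')$, then $L_A\langle w'\rangle-\langle w\rangle$ sends $f$ to $\langle w\rangle(f\circ\vartheta-f)$, where $\vartheta$ flips at most $|A|$ coordinates. The same is true on the right. So, in the two cases respectively,

$$\|L_A\langle w'\rangle-\langle w\rangle\|_\Psi\le C^{|w|},\qquad \|R_A\langle w'\rangle-\langle w\rangle\|_\Psi\le C^{|w|}.\tag{4.2}$$

Let $w_\tau$ be $w$ with all times increased by $\tau$, where $-s_1\le\tau\le y:=\frac12-s_k$. We have $(\Pi w_\tau)\Omega=e^{-\tau K}((\Pi w)\Omega)$. By (3.1) and the product rule for $\nabla_x$, it follows that

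$$(\partial_\tau+\mathsf k)\langle w_\tau\rangle=b_\tau:=\sum_x\epsilon_xr_x\,(\nabla_x\langle w_\tau\rangle)\,\nabla_x .$$

By (4.1) and (3.2), $\|b_\tau\|_\Psi\le C^{|w|}$.

Integrate this equation to $\tau=0$, once from $-s_1$ and once from $y$. Apply $\psi(\mathsf k)$ to the first result and $\bar\psi(\mathsf k)$ to the second, and add. Writing $w_{-s_1}=(A_1,w')$ and $w_y=(w'',A_k(\frac12))$, we get

$$\begin{aligned}T(w)-\langle w\rangle={}&e^{-s_1\mathsf k}\psi(\mathsf k)\big[L_{A_1}T(w')-\langle w_{-s_1}\rangle\big]-\int_{-s_1}^0e^{\tau\mathsf k}\psi(\mathsf k)\,b_\tau\,d\tau\\&+e^{y\mathsf k}\bar\psi(\mathsf k)\big[R_{A_k}T(w'')-\langle w_y\rangle\big]+\int_0^ye^{\tau\mathsf k}\bar\psi(\mathsf k)\,b_\tau\,d\tau .\end{aligned}$$

Every multiplier here is bounded on $\Sigma$. The first claim follows by induction on $k$, from Lemma 3.3 and (4.2). The bounds on the defects then follow from (4.2). ∎

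### 4.2. Proof of the upper bound in Theorem 1.2

For a single-site Pauli matrix $P$, we have $\Upsilon_P=a_1+e^{\mathsf k/2}a_2$, where

$$a_1=\bar\psi(\mathsf k)\Upsilon_P=L_P-T(P),\qquad a_2=e^{-\mathsf k/2}\psi(\mathsf k)\Upsilon_P=T(P(\tfrac12))-R_P .$$

Applying $\mathsf k$ replaces $P$ by $[H,P]$, which is a bounded sum of strings. So Lemma 4.1 gives

$$\|(\mathsf k+5i)a_j\|_\Psi\le C\mathcal D(\Psi)^{1/2},\qquad j=1,2.\tag{4.3}$$

On $\Sigma$, the functions $\varphi(\omega-\nu)e^{\pm\nu/4}/(\nu+5i)$ are bounded by $Ce^{|\omega|/4}/(1+|\omega|)$. Since $\varpi(\omega)\le Ce^{-|\omega|/2}$, Lemma 3.3 and (3.3) yield $\mathcal E\le C\mathcal D$. ∎

### 4.3. The boundary rules

Suppose that the lower bound in Theorem 1.2 is false. Then there are tori of side tending to infinity, couplings in $[0,J^*]$, and matrices $\Psi_n$ such that

$$\mathcal D(\Psi_n)=1,\qquad\mathcal E(\Psi_n)\to0.\tag{4.4}$$

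We fix such a sequence until the end of Section 5. Write $a\approx b$ if $\|a-b\|_{\Psi_n}\to0$. This relation is preserved by left multiplication by bounded families, by the multipliers of Lemma 3.3, and by dominated sums and integrals. We need two further tools.

*Short-time expansion.* The commutator of $H$ with a string $B$ is a sum of at most $C|B|$ strings of size at most $|B|+1$, with bounded coefficients. The Taylor series of $A(z)$ therefore gives, for any $M\ge1$,

$$A(z)=\sum_Bc_B(z)B,\qquad\sum_B|c_B(z)|M^{|B|}\le M^{|A|}(1-CM|z|)^{-|A|}.\tag{4.5}$$

The series is dominated uniformly in $n$. Take $M$ to be the constant in Lemma 4.1, and fix $t_0>0$ with $CMt_0\le\frac14$. By multilinearity, the bounds of Lemma 4.1 persist, with a larger constant, when each string $A_j$ is replaced by $A_j(z_j)$ with $|z_j|\le2t_0$.

*Continuation.* If $a(z)$ is holomorphic, then $\log\|a(z)\|_{\Psi_n}$ is subharmonic. Suppose that $\|a(z)\|_{\Psi_n}$ is bounded on the closure of a bounded domain, uniformly in $n$. Suppose also that $a(z)\approx0$ on a boundary arc. Integrating against harmonic measure and using Fatou's lemma, we find that $a(z)\approx0$ throughout the domain.

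**Lemma 4.2.** *The left and right defects of every word are $\approx0$.*

*Proof.* For a tuple $w=(B_1,\dots,B_k)$ put

$$\Upsilon(w)=L_{B_1}T(B_2,\dots,B_k)-R_{B_k(-1/2)}T(B_1,\dots,B_{k-1}).$$

Let $w$ be a word with $s_1=0$, and let $y=\frac12-s_k$. The left defect of $w$ and the right defect of $w_y$ are, respectively,

$$-\bar\psi(\mathsf k)\Upsilon(w)\qquad\text{and}\qquad e^{-y\mathsf k}\psi(\mathsf k)\Upsilon(w).\tag{4.6}$$

Every defect arises in this way. Call $w$ *good* if both expressions are $\approx0$.

*Step 1: single-site Pauli matrices.* Let $m_\epsilon(\nu)=\exp(-\epsilon\cosh(\nu/4))$, which decays doubly exponentially on $\Sigma$. For $|\omega|\le1$, the family $m_\epsilon(\mathsf k)a_j$ is the image of $\varphi(\omega-\mathsf k)e^{-\mathsf k/4}\Upsilon_P$ under a bounded multiplier. By (3.3) and (4.4), $m_\epsilon(\mathsf k)a_j\approx0$.

As $\epsilon\to0$, the function $(1-m_\epsilon)/(\nu+5i)$ tends to zero uniformly on $\Sigma$. By (4.3), $a_j\approx0$. So $(P)$ is good.

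*Step 2: extending a word.* Let $k\ge2$. Replace $s_k$ by a complex variable $z$ in the rectangle

$$s_{k-1}-t_0\le\operatorname{Re}z\le\tfrac12,\qquad|\operatorname{Im}z|\le t_0 .$$

Both expressions in (4.6) are holomorphic in $z$. They are uniformly bounded on the rectangle, by Lemma 4.1 and (4.5). For the second, on the part where $\operatorname{Re}z<s_{k-1}$, we also use the identity

$$e^{-y\mathsf k}\psi\,\Upsilon=e^{-y\mathsf k}\psi\cdot\bar\psi\,\Upsilon+e^{-(y-y_0)\mathsf k}\psi\cdot e^{-y_0\mathsf k}\psi\,\Upsilon,\qquad y_0=\tfrac12-s_{k-1}.$$

This writes it as bounded multipliers applied to the two defects at time $s_{k-1}$.

Let $w^\circ$ consist of the middle $k-2$ entries. On the side $z=\frac12+it$ we have

$$\Upsilon(w)=L_{A_1}T\big(w^\circ,A_k(\tfrac12+it)\big)-R_{A_k(it)}T(A_1,w^\circ).$$

Suppose we know that

$$T(A_1,w^\circ)\approx L_{A_1}T(w^\circ),\qquad T\big(w^\circ,A_k(\tfrac12+it)\big)\approx R_{A_k(it)}T(w^\circ).\tag{4.7}$$

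Left and right multiplications commute, so $\Upsilon(w)\approx0$ on that side. By continuation, $w$ is good.

*Step 3: strings.* Suppose that $(A)$ and $(B)$ are good. Then (4.7) holds for the word $(A,B)$; its second half follows by applying $e^{-it\mathsf k}$ to the right defect of $B$. So $(A,B)$ is good. Moreover,

$$\Upsilon(A,B)-\Upsilon_{AB}=L_A\big(T(B)-L_B\big)-e^{\mathsf k/2}\big[R_B\big(T(A(\tfrac12))-R_A\big)\big].$$

Each of the two multipliers in (4.6), with $y=\frac12$, remains bounded when multiplied by $e^{\nu/2}$. Hence $(AB)$ is good. By Step 1, all words of length one are good.

*Step 4: induction.* If all words of length $k-1$ are good, then (4.7) follows on expanding $A_k(it)$ by (4.5). Step 2 now shows that all words of length $k$ are good. ∎

### 4.4. Transfer of identities

Let $w^\lambda$ be the word $w$ with all its times multiplied by $\lambda$.

**Lemma 4.3.** *Let $(w_\theta)$ be a measurable family of words. Let $c_\theta(\lambda)$ be entire functions, which may depend on $n$ and $u$. Assume that $|c_\theta(\lambda)|\le\bar c_\theta$ for $|\lambda|\le2$, where $\int\bar c_\theta M^{|w_\theta|}d\theta<\infty$ for every $M$. If*

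$$\int c_\theta(\lambda)\,\Pi w_\theta^\lambda\,d\theta=0\qquad\text{for all }|\lambda|\le 2,$$

*then $\int c_\theta(1)T(w_\theta)\,d\theta\approx0$. Moreover, its seminorm is at most $\int\bar c_\theta C^{|w_\theta|}d\theta$.*

*Proof.* Let $a(\lambda)=\int c_\theta(\lambda)T(w_\theta^\lambda)\,d\theta$. By hypothesis, subtracting $\langle w_\theta^\lambda\rangle$ from $T(w_\theta^\lambda)$ does not change the integral. Lemma 4.1 and (4.5) then bound $a(\lambda)$ on the $t_0$-neighbourhood of $[0,1]$, and give the stated bound at $\lambda=1$.

We may equally subtract $L_{\Pi w_\theta^\lambda}$. For $|\lambda|\le t_0$, expand every entry by (4.5). This writes $a(\lambda)$ as a dominated sum and integral of terms

$$T(B_1,\dots,B_k)-L_{B_1}\cdots L_{B_k},$$

in which all the $B_j$ are strings at time zero. By Lemma 4.2 each term is $\approx0$. So $a(\lambda)\approx0$ on the disc $|\lambda|\le t_0$, and continuation carries this to $\lambda=1$. ∎

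## 5. Proof of the main inequality

> *Summary.* Under (4.4), we build an operator-valued measure on paths which satisfies the equilibrium equations of the pinned slab. Proposition 2.4 forces it to agree with $\pi_\xi$, and this is a contradiction.

### 5.1. The path measure

Let $S$ be a finite set of sites. Let $\eta\in\mathcal X^S$ jump at the sites $v_1,\dots,v_k$ at the times $t_1<\dots<t_k$. Let $Q_\eta$ be the projection onto $Z_S=\eta(0)$, and put $H_S=H+h\sum_{v\in S}X_v$. Define

$$U^\lambda(\eta)=Q_\eta\, e^{-\lambda t_1H_S}X_{v_1}e^{-\lambda(t_2-t_1)H_S}\cdots X_{v_k}e^{-\lambda(1/2-t_k)H_S}\,e^{\lambda H/2}.$$

For $\theta\in(S\times[0,\frac12])^j$, let $w_{\eta,\theta}$ be the time-ordered word with an entry $X_v(t)$ for each jump $(v,t)$ of $\eta$ and each point $(v,t)$ of $\theta$. The Dyson expansion reads

$$U^\lambda(\eta)=Q_\eta\sum_{j\ge0}\frac{(-\lambda h)^j}{j!}\int\Pi w^\lambda_{\eta,\theta}\,d\theta .$$

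Accordingly we set

$$M_S(\eta)=L_{Q_\eta}\sum_{j\ge0}\frac{(-h)^j}{j!}\int T(w_{\eta,\theta})\,d\theta .$$

Replacing $T(w)$ by $\langle w\rangle$ in this formula gives $(U^1(\eta)\Omega)(\xi)/\Omega(\xi)$. This is the density $\pi_\xi^S(\eta)$ of the marginal of $\pi_\xi$ on $S$. By Lemma 4.1,

$$\int\big\|M_S(\eta)-\pi^S_\xi(\eta)\big\|_{\Psi_n}d\eta\le e^{C_0|S|}\tag{5.1}$$

for some $C_0=C_0(d,h)$.

For a bounded function $F(\xi,\eta_S)$, put $M(F)=\int F(\cdot,\eta)M_S(\eta)\,d\eta$, where $F(\cdot,\eta)$ acts by multiplication. When a path $\eta_v$ is integrated out, the series in $h$ cancels the series in $-h$ at $v$, and the two projections sum to one. Hence $M(F)$ is unchanged when $S$ is enlarged. In particular, $M(F)=F$ if $F$ depends only on $\xi$.

**Lemma 5.1.** *Let $F$ be uniformly bounded, with fixed finite support; it may depend on $n$ and $u$. Then, for every site $v$,*

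$$M(F-E_vF)\approx0\qquad\text{and}\qquad L_{X_0}\approx M(q_{(0,\rm l)}).$$

*Proof.* Since $H_S$ commutes with $Z_v$ for $v\in S$,

$$U^\lambda(\eta)\,Z_v(\lambda/2)=\eta_v(\tfrac12)\,U^\lambda(\eta).$$

Next, suppose that $S$ contains $v$ and all its neighbours. Let $\eta$ and $\eta'$ agree off $v$, with $\eta_v(\frac12)=\eta'_v(\frac12)$. The matrix $U^\lambda(\eta)e^{-\lambda H/2}$ depends on $\eta_v$ only through the tensor factor $e^{\lambda\phi_v(\eta)}|\eta_v(0)\rangle\langle\eta_v(\frac12)|$. Therefore

$$e^{-\lambda\phi_v(\eta)}U^\lambda(\eta)=e^{-\lambda\phi_v(\eta')}X_v^\iota\, U^\lambda(\eta'),\qquad\iota=1\{\eta_v(0)\ne\eta_v'(0)\}.$$

Expand $Q_\eta$ into strings, and apply Lemma 4.3 to these two identities. By Lemma 4.2, the entries at times $0$ and $\frac12$ may be taken outside $T$. We obtain

$$R_{Z_v}M_S(\eta)\approx\eta_v(\tfrac12)M_S(\eta),\tag{5.2}$$

$$e^{-\phi_v(\eta)}M_S(\eta)\approx e^{-\phi_v(\eta')}L_{X_v}^\iota M_S(\eta').\tag{5.3}$$

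For fixed $S$, the errors are at most exponential in the number of jumps. These relations may therefore be integrated against uniformly bounded functions.

The operator $R_{Z_v}$ is multiplication by $\sigma'_v$. So (5.2) and the factor $L_{Q_\eta}$ give

$$M_S(\eta)\approx1\{\partial\eta=\xi_S\}M_S(\eta).\tag{5.4}$$

By (5.3) with $\iota=0$, on each set of paths $\eta_v$ with given endpoints, $M_S(\eta)$ is proportional to $e^{\phi_v(\eta)}$ up to $\approx$. Together with (5.4), this is the first claim.

For the second claim, take $v=0$ and $\iota=1$, with $\partial\eta_0=(a,b)$ and $\partial\eta_0'=(-a,b)$. Then

$$L_{X_0}M_S(\eta')\approx e^{\phi_0(\eta')-\phi_0(\eta)}M_S(\eta).$$

Average over $\eta_0$ with the density $e^{\phi_0(\eta)}/z_0(a,b;\eta)$, and then integrate over $\eta'$. The left side becomes $L_{X_0}M(1)=L_{X_0}$. By (5.4) and (2.1), the right side becomes $M(q_{(0,\rm l)})$, up to $\approx$. ∎

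### 5.2. Proof of the lower bound in Theorem 1.2

Put $x=(0,\rm l)$ and $\Delta(F)=M(F)-\pi_\xi(F)$. On $L^2(p)$ we have $L_{X_0}=r_x+r_x\nabla_x$. So Lemma 5.1 and (2.1) give

$$r_x\nabla_x\approx\Delta(q_x).$$

Apply Proposition 2.4 to $q_x/C$, with the constant $C_0$ of (5.1). For fixed $N$, the box in that proposition fits inside the torus when $n$ is large. There are three kinds of terms:

* $\Delta(F_\varnothing)=0$, because $F_\varnothing$ depends only on $\xi$;
* $\Delta((1-E_v)F_v')\approx0$, by Lemma 5.1;
* $\|\Delta(F_S)\|_{\Psi_n}\le e^{C_0|S|}\sup_u\|F_S\|_\infty$, by (5.1).

The bounds on the $F_S$ in the proof of Proposition 2.4 do not depend on the couplings, so they are uniform in $u$. Since $r_x\ge c$, we conclude that

$$\limsup_n\|\nabla_{(0,\rm l)}\|_{\Psi_n}\le Ce^{-N}.$$

As $N$ is arbitrary, the limit is zero.

The map $\Psi\mapsto\Psi^*$ preserves $\mathcal D$ and $\mathcal E$, commutes with $e^{itK}$, and exchanges left and right coordinates. Hence also $\|\nabla_{(0,\rm r)}\|_{\Psi_n}\to0$. By (3.2), $\mathcal D(\Psi_n)\to0$, which contradicts (4.4). This proves Theorem 1.2, and with it Theorem 1.1. ∎

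## 6. Applications and extensions

> *Summary.* We combine Theorem 1.2 with a classical estimate to prove Theorem 1.3, and indicate what remains open.

### 6.1. Proof of Theorem 1.3

Lemma 2.1(b), integrated along a segment, gives $\chi(J_{\rm c}-t,h)\le C\chi(J_{\rm c}-t/2,h+ct)$ for small $t$. So the bound of [B] also holds at fixed $h$. By sharpness, $\chi$ is bounded away from $J_{\rm c}$.

Let $\chi_\Lambda(J)$ be the largest integrated two-point function in $\Lambda$. By Griffiths' inequality, when $d\ge5$,

$$\chi_\Lambda(J)\le\min\Big\{|\Lambda|,\frac C{J_{\rm c}-J}\Big\}.\tag{6.1}$$

When $d=4$, the second term carries an extra logarithm.

We now adapt the argument of Bauerschmidt and Dagallier [BD], in the language of stochastic localization [EKZ]. Work in the discretization of Section 2.2, with the inner product $(\sigma,\sigma')=\frac1{2n}\sum_x\sigma_x\sigma_x'$. Let $\mathsf A$ be the horizontal adjacency matrix plus $2d$ times the identity, so that $0\le\mathsf A\le4d$.

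Observe $y_t=t\mathsf A^{1/2}\sigma+B_t$ for $0\le t\le J$, where $B$ is an independent standard Brownian motion for this inner product. Given $y_t$, the spins form an Ising ferromagnet with horizontal parameter $J-t$ and some external field.

By FKG and the Ding–Song–Sun inequality, the conditional covariance operator has norm at most $\chi_\Lambda(J-t)+o(1)$ as $n\to\infty$. So for a real function $f$ of the two slices,

$$\frac d{dt}\mathbb E\operatorname{Var}(f\mid y_t)=-\mathbb E\big\|\mathsf A^{1/2}\operatorname{Cov}(\sigma,f\mid y_t)\big\|^2\ge-4d\big(\chi_\Lambda(J-t)+o(1)\big)\,\mathbb E\operatorname{Var}(f\mid y_t).$$

At $t=J$ the columns are conditionally independent. The Efron–Stein inequality, and the fact that conditioning reduces expected variance, give

$$\mathbb E\operatorname{Var}(f\mid y_J)\le\sum_v\mathbb E\operatorname{Var}(f\mid\xi_{\Lambda\setminus v}).$$

Letting $n\to\infty$, we obtain

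$$\lambda_{\rm D}\ge c\exp\Big(-4d\int_0^J\chi_\Lambda(s)\,ds\Big).$$

The bounds on $\lambda_{\rm Q}$ now follow from (6.1) and Theorem 1.2. Finally, the trace distance to equilibrium at time $t$ is at most $\|\rho^{-1}\|^{1/2}e^{-\lambda_{\rm Q}t}\le e^{C|\Lambda|-\lambda_{\rm Q}t}$. ∎

### 6.2. Further remarks

The form $\mathcal D$ does not depend on the weight $\gamma$. The Gaussian and Metropolis samplers therefore have comparable gaps for $J\le J^*$. In particular, the two-dimensional critical gap bounds of [CDL] hold for both.

We have not proved polynomial mixing at criticality for $d=3$ or $d=4$. Theorem 1.1 shows that, in those dimensions, it is equivalent to an inverse-polynomial gap for the classical worldline chain.

The restriction $J\le J^*$ enters only through the decay estimate (2.3) for the pinned slab. We do not know whether the comparison persists deep in the ordered phase.
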